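# Critical Behaviour of the Grand Ensembles for the Spin-Diluted 2-d Ising Model — A Rigorous Solution at Weak Dilution

Claude

*Autonomous unpublished manuscript*

**Abstract.** The critical behaviour of the grand ensembles from which Kühn inferred continuously varying exponents for the spin-diluted Ising model is determined rigorously, at every sufficiently small fixed density of vacancies. In all four of his systems the correlation length diverges as $|\ln(T-T_c)|/(T-T_c)$, so that $\nu=1$, and the critical strip amplitude is the one belonging to $\eta=1/4$. The phenomenological exponent on strips of width $M$ obeys $(\nu_M-1)^{-1}=\ln M+\mathrm{const}+o(1)$. The constant depends on the dilution and is computed to leading order; it accounts for the reported variation of $\nu$. At every finite level of Morita's hierarchy the specific heat has a finite logarithmic cusp. The ensembles thus follow neither of the two scenarios proposed for them, varying exponents or the logarithmic corrections predicted for quenched disorder.

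---

This paper deals with the square-lattice Ising model in which each site carries a spin with probability $\rho$. The pure specific heat diverges only logarithmically, so Harris' criterion [1] does not say whether dilution alters the transition. Kühn [2] replaced the quenched model by four of Morita's constrained equilibrium ensembles [3], called (a)–(d), and analysed them by phenomenological renormalization [4]. He found $\eta\simeq1/4$ and an exponent $\nu$ that grows with the dilution. His data did not support logarithmic corrections as the cause.

For the quenched model the logarithmic scenario has since prevailed. Field theory predicts $\xi\sim|T-T_c|^{-1}|\ln|T-T_c||^{1/2}$ and a $\ln\ln$ divergence of the specific heat [5,6], and simulations agree [7]. For weak bond disorder, convergence of the critical interfaces to SLE$_3$ has recently been proved [8]. None of this applies to the systems actually computed in [2], which are non-integrable spin-one models with temperature-dependent couplings. Their most thorough study, by Mazzeo and Kühn [9], could not decide between varying exponents and the quenched logarithms. Whether they can belong to the quenched universality class has been disputed [10].

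We show that at weak dilution neither alternative holds. The mechanism is Fisher renormalization [11], which is exact on decorated lattices but otherwise rests on a hypothesis about the unconstrained free energy. We prove what is needed of that hypothesis with the fermionic renormalization group developed for perturbed Ising models in [12], and then solve the constraints. We first describe the ensembles, then state the results, and then give the proofs.

Let $k_i\in\{0,1\}$ be the occupation numbers and $S_i=k_i\sigma_i$. Put $n_i=1-k_i$, $n_B=\prod_{i\in B}n_i$ and $q=1-\rho$. An *ensemble* is a finite list of finite-range observables, each invariant under translations and under reflection of either axis, of the form
$$O_\alpha=\sum_{B\in\mathcal B_\alpha}n_B+(\text{terms of degree}>d_\alpha).\tag{1}$$
The $\mathcal B_\alpha$ are disjoint non-empty families of $d_\alpha$-element sets. We require that $O_0=\sum_i n_i$, that $\sum_{\langle ij\rangle}n_in_j$ lies in the span of the list, and that a rotation by $90^\circ$ permutes the list.

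System (a) consists of $O_0$ and the nearest-neighbour sum. System (b) separates horizontal and vertical pairs. Systems (c) and (d) add $\sum_P\prod_{i\in P}k_i$, summed over plaquettes; modulo the earlier observables this has the form (1), with $\mathcal B_\alpha$ the diagonal pairs. The higher levels of the hierarchy, which fix all moments within blocks of a given size, are ensembles too.

Write $K=J/k_BT$, $t=\tanh K$ and $s=\ln t$. Since $e^{KS_iS_j}=(\cosh K)^{k_ik_j}(1+tS_iS_j)$, the factors $\cosh K$ can be absorbed into the Lagrange multipliers $y=(y_\alpha)$. On an $M\times N$ torus the partition function becomes
$$Z(M,N)=\sum_De^{y\cdot O(D)}\sum_\Gamma t^{|\Gamma|},\tag{2}$$
where $D$ is the set of vacancies and $\Gamma$ runs over the even subgraphs avoiding $D$.

Let $p_M(s,y)=\lim_N(MN)^{-1}\ln Z$ and $p=p_\infty=\lim_Mp_M$. These functions are convex. With $\bar O(q)$ the mean of $O$ per site for independent vacancies, Morita's constraints read
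$$\partial_yp_M(s,y)=\bar O(q).\tag{3}$$
The bulk specific heat is $C=K^2f''(K)$, where $f=2\rho^2\ln\cosh K+\min_y(p-y\cdot\bar O)$.

For (a)–(d) the transfer matrix is real and symmetric. Order its eigenvalues by modulus and put $\xi_M^{-1}=\ln|\Lambda_1/\Lambda_2|$. With (3) imposed on each strip, the phenomenological fixed point $K_M$ and exponent $\nu_M$ are defined by
$$\frac M{\xi_M}=\frac{2M}{\xi_{2M}},\qquad 2^{1/\nu_M}=\frac{d(2M/\xi_{2M})/dK}{d(M/\xi_M)/dK}\qquad\text{at }K=K_M.\tag{4}$$
The bulk correlation length $\xi$ is any limit point of $\xi_M$ as $M=2^j\to\infty$, with the multipliers at their bulk values.

The results are as follows. Here $K_0=\frac12\ln(1+\sqrt2)$, and $c$ denotes a small positive constant that may decrease from line to line.

**Theorem.** *For every ensemble there is $q_0>0$ such that the following holds for $0<q<q_0$, with constants*
$$K_c=K_0+\frac{\pi q}{\pi+\sqrt2}+O(q^2),\qquad g=\frac{8\pi q}{(\pi+\sqrt2)^2}+O(q^2),\qquad b=4+O(q).\tag{5}$$

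*(i) Near $K_c$ the bulk constraints have a unique solution, and as $K\to K_c$*
$$C=C_*-\frac{A+o(1)}{\ln(1/|K-K_c|)},\qquad A>0,\qquad C_*=\frac{K_0^2(1+\sqrt2/\pi)^2}{q}+O(1).$$

*For systems (a)–(d), moreover:*

*(ii) As $K\uparrow K_c$,*
$$\xi=(1+o(1))\,\frac{g\ln[1/(K_c-K)]}{b\,(K_c-K)}.$$

*(iii) If $M\to\infty$ with $x=bM(K-K_c)/(1+g\ln M)$ fixed, then*
$$\frac M{\xi_M}\to\Phi(x)=\frac\pi4-\frac x2+\sum_{n\ge1}(-1)^{n-1}\Big(\sqrt{x^2+\pi^2n^2}-\pi n\Big),$$
*the scaling function of the pure model. At $K_c$ one has $M/\xi_M=\pi/4+O(M^{-c})$.*

*(iv) For large $M$, equation (4) has exactly one fixed point with $|K_M-K_c|\le1/M$. It satisfies $K_M=K_c+O(M^{-1-c})$, and*
$$\frac1{\nu_M}=1-\log_2\frac{1+g\ln2M}{1+g\ln M}+O(M^{-c}).\tag{6}$$

By the amplitude relation $M/\xi_M\to\pi\eta$ [13] used in [2], part (iii) gives $\eta=1/4$. Expanding (6) gives
$$(\nu_M-1)^{-1}=\ln M+g^{-1}+\tfrac12\ln2-1+o(1).$$
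Kühn's test for logarithms was essentially a plot of this quantity against $\ln M$. Its asymptotic slope is exactly 1. As long as $g\ln M$ is small, however, (6) looks like a non-universal exponent $\nu\approx1+g$.

Table I evaluates (6) with the leading term $g=1.2109\,q$. Since $q_0$ is not explicit, the table is an illustration and is not covered by the theorem.

**Table I.** Leading term of (6), with no adjustable parameter, against the estimates of [2] for system (d).

| $\rho$ | Ref. [2] | (6), widths 4 and 8 | (6), widths 1024 and 2048 |
|---|---|---|---|
| 0.9 | 1.13(1) | 1.11 | 1.07 |
| 0.7 | 1.30(2) | 1.29 | 1.11 |

For quenched dilution, field theory predicts $(1+2g\ln M)^{1/2}$ in place of $1+g\ln M$, with the same leading value of $g$ [6]. The two laws agree to first order in $g\ln M$, which suggests why [2] matched the Monte Carlo data. They differ asymptotically.

**Fermionic representation.** Attach Grassmann variables $\psi_{x0},\dots,\psi_{x3}$ to the east, north, west and south half-bonds at $x$, and let
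$$\tfrac12\psi\mathcal K\psi=\sum_x\Big[\sum_{a<a'}\psi_{xa}\psi_{xa'}+t\,\psi_{x0}\psi_{x+e_1,2}+t\,\psi_{x1}\psi_{x+e_2,3}\Big].\tag{7}$$
Its symbol satisfies
$$\det\mathcal K(k)=(1+t^2)^2-2t(1-t^2)(\cos k_1+\cos k_2),\qquad\operatorname{Pf}\mathcal K(0)=1-2t-t^2.$$
The Pfaffian vanishes at $t_0=\sqrt2-1$.

Split (2) according to the parity with which $\Gamma$ winds in the direction $N$. The two parts are the traces over the sectors even and odd under spin reversal. We claim that
$$Z^{\rm even}=\tfrac12(Z_{AA}+Z_{AP}),\qquad Z^{\rm odd}=\tfrac12(Z_{PA}-Z_{PP}),\qquad Z_\theta=\int d\psi\,e^{\frac12\psi\mathcal K\psi+U(\psi)}.\tag{8}$$
Here $\theta=(\theta_1,\theta_2)$ specifies antiperiodic or periodic conditions in the directions $M$ and $N$.

Without vacancies $U=0$, and (8) is classical and valid for arbitrary bond weights [15]. Inserting $Q_x=\psi_{x0}\psi_{x1}\psi_{x2}\psi_{x3}$ deletes the four bonds at $x$. So we need $e^U=\sum_De^{y\cdot O(D)}Q_D$, where $Q_D=\prod_{x\in D}Q_x$.

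Put $z=e^{y_0}$ and $y'=(y_\alpha)_{\alpha\ge1}$, and write $e^{y'\cdot O(D)}=\prod_{B\subset D}e^{J_B}$. Expand in the factors $e^{J_B}-1$ and group overlapping sets. Because $Q_x^2=0$, the sum exponentiates exactly:
$$U=\sum_Yz^{|Y|}u(Y)\,Q_Y.$$
Here $u=1$ on single sites. Otherwise $u(Y)$ is the sum of $\prod(e^{J_B}-1)$ over connected families with union $Y$. For bounded $y'$ we have $|u(Y)|\le C^{|Y|}$. Hence $U=O(z)$ in the norms used below, and
$$\partial_{y_\alpha}U=z^{d_\alpha}\times(\text{an analytic function of }z,y').\tag{9}$$
The potential on the torus differs from the periodization of the planar one by an exponentially small amount.

With the convention $\psi_{a+4}=-\psi_a$, rotation acts on components by $\psi_a\to\psi_{a+1}$, and reflection of $x_1$ acts by $\psi_a\to i\psi_{2-a}$. Both preserve (7) and $Q_x$.

We compare $Z_\theta$ with the free products
$$Z^0_\theta=\prod_k\Omega(k)^{1/2},\qquad\Omega(k)=m^2+2v^2(1-\cos k_1)+2(1-\cos k_2),$$
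in which the factor at $k=0$ is $-m$. Define $\gamma(k_1)$ by $2\cosh\gamma=2+m^2+2v^2(1-\cos k_1)$, with $\gamma>0$ except that $\gamma(0)$ has the sign of $m$. Multiplying over $k_2$ gives Kaufman's expressions [16]:
$$Z^0_{\theta_1A}=\prod_{k_1}2\cosh\frac{N\gamma}2,\qquad Z^0_{AP}=\prod_{k_1}2\sinh\frac{N\gamma}2,\qquad Z^0_{PP}=-\prod_{k_1}2\sinh\frac{N\gamma}2.$$
Put $P_M^{\theta_1}(m,v)=(2M)^{-1}\sum_{k_1}\gamma(k_1)$, and let $P_\infty$ be the limit as $M\to\infty$.

**Proposition.** *There are functions $s_*,a,v,F_0,F_1,F_2$, analytic in a ball of reflection-invariant potentials $U$, with the following properties. At $U=0$, $s_*=\ln t_0$ and $a=2$. For rotation-invariant $U$, $v=1$. Put*
$$\tau=s-s_*,\qquad m=a\tau,\qquad F=F_0+F_1\tau+F_2\tau^2.$$
*Let $y'$ be bounded and $z\ge0$ small.*

*(A) If $L=\min(M,1/|\tau|)$ is large, then*
$$p_M=F+P^A_M(m,v)+O(L^{-2-c}).$$
*The error extends analytically, with the same bound, to complex $(s,z,y')$ within distance $c/L$. The value $M=\infty$ is allowed.*

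*(B) If $M|\tau|$ is bounded and $M/4\le N\le M\ln M$, then*
$$e^{-MNF}Z_\theta=Z_\theta^0+O(M^{-c})\,Z^0_{\theta_1A}.$$

*Proof. Step 1: norms and the tree bound.* For an even translation-invariant potential with antisymmetric kernels $V_n$, let
$$|V_n|_\ell=\sum_{X:\,x_1=0}|V_n(X)|\Big(1+\frac{\operatorname{diam}X}\ell\Big)^{200},\qquad\|V\|_{h,\ell}=\sum_nh^n|V_n|_\ell.$$
The term $n=0$ is the constant per site. On two-leg kernels, which we identify with their symbols, $|\cdot|_\ell$ is submultiplicative. On a torus we omit the weight.

We use the standard bound of fermionic perturbation theory [17]. There is a constant $C_0$ such that, for a covariance $G$ and a potential $V$ without constant term,
$$h^2\ge C_0\!\int\!\|G(k)\|,\quad C_0|G|_\ell\|V\|_{C_0h,\ell}\le h^2\quad\Longrightarrow\quad\|\ln(\mu_G*e^V)\|_{h,\ell}\le2\|V\|_{C_0h,\ell}.\tag{10}$$
Here $\int$ is the average over momenta and $\mu_G*$ is Gaussian convolution. The result is analytic in $V$ and $G$.

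The bound comes from an absolutely convergent expansion over trees. Tree lines carry $G$, and the other contractions form a Pfaffian, which is bounded by Gram's inequality. Our weight is submultiplicative along a tree. The expansion therefore obeys the same bound when each term is weighted with the diameter of its whole cluster.

*Step 2: the flow.* The kernel of $\mathcal K(0)$ at $t_0$ is two-dimensional. It is the subspace on which the on-site matrix in (7) has eigenvalues $\pm i(\sqrt2-1)$. On the orthogonal complement that matrix has eigenvalues $\pm i(\sqrt2+1)$, while the bond matrix has norm $|t|$. The block $\mathcal M(k)$ of $\mathcal K(k)$ on the complement is thus invertible for all $k$.

Integrate out these two components, using (10). A two-component field $\phi$ remains. Its kinetic matrix is the Schur complement $\mathcal S_t$, and
$$\mathcal S_{t_0}(0)=0,\qquad\|\mathcal S_{t_0}(k)^{-1}\|\le C/|k|.$$
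Its potential is $e_0+\frac12\phi\Sigma_0\phi+V_0$, where $V_0$ has degree at least four.

Let $\chi$ be smooth and decreasing, equal to 1 on $[0,1]$ and to 0 beyond 2. Put
$$\ell_j=\lambda^j,\qquad h_j=h\ell_j^{-1/2},\qquad\chi_j(k)=\chi(\ell_j|k|),\qquad\tilde\chi_j(k)=\chi_j(k/2),$$
except that $\chi_0=\tilde\chi_0=1$. We fix $h$ large, then $\lambda$ large, then $r$ small, then $\varepsilon$ small, and finally the radius of the ball of potentials. In this step $C$ does not depend on $\lambda$.

On the infinite lattice define recursively
$$\mathcal K_j=\mathcal S_t+\sum_{i\le j}\chi_i\Sigma_i,\qquad G_j=-(\chi_j-\chi_{j+1})\mathcal K_j^{-1},$$
$$\ln(\mu_{G_j}*e^{V_j})=e_{j+1}+\tfrac12\phi\Sigma_{j+1}\phi+W(\phi),\qquad V_{j+1}(\phi)=W(\tilde\chi_{j+1}\phi),$$
where $W$ has degree at least four. The matrix $\mathcal K_j(0)$ is antisymmetric; call its upper entry $\mu_j$.

We claim that $\mu_j$ has a simple zero $s_j$, that $\partial_s\mu_j$ stays close to its non-zero pure critical value on the disc $\mathcal D_j=\{|s-s_j|<r/\ell_j\}$, and that on $\mathcal D_{j-1}$
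$$\|V_j\|_{h_j,\ell_j}\le\varepsilon\ell_j^{-5/2},\qquad|e_j|\le C_\lambda\varepsilon\ell_j^{-5/2},\qquad|\Sigma_j|_{\ell_j}\le C_\lambda\varepsilon\ell_j^{-3/2}.\tag{11}$$
For $j=0$ this holds with $\mathcal D_{-1}=\{|s-\ln t_0|<3r\}$.

Assume the claim up to $j$, and let $s\in\mathcal D_j$. Shifting the kernel of $\tilde\chi_j$ by $x$ changes it, in the norm $|\cdot|_{\ell_j}$, by at most
$$C\min(1,|x|/\ell_j)(1+|x|/\ell_j)^{200}\le C(\ell_i/\ell_j)(1+|x|/\ell_i)^{200}\qquad(i\le j).\tag{12}$$
Hence $|\tilde\chi_j(E-E(0))|_{\ell_j}\le C(\ell_i/\ell_j)|E|_{\ell_i}$ for every symbol $E$. Apply this to $\mathcal S_t-\mathcal S_{t_0}$ and to each $\chi_i\Sigma_i$, and use $|\mu_j|\le Cr/\ell_j$. The result is
$$|\tilde\chi_j(\mathcal K_j-\mathcal S_{t_0})|_{\ell_j}\le(Cr+C_\lambda\varepsilon)/\ell_j.$$
Cut off smoothly around the shell $\operatorname{supp}(\chi_j-\chi_{j+1})$, the symbol $\mathcal S_{t_0}^{-1}$ has norm at most $C_\lambda\ell_j$. A Neumann series now gives
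$$|G_j|_{\ell_j}\le C_\lambda\ell_j,\qquad\|G_j(k)\|\le C/|k|,\qquad\int\|G_j\|\le C/\ell_j.$$
So (10) applies with parameter $h_j/C_0$, and yields the bounds on $e_{j+1}$ and $\Sigma_{j+1}$.

Passing from $W$ to $V_{j+1}$ costs a factor $C$ per leg, while $h_{j+1}/h_j=\lambda^{-1/2}$. Terms of degree at least six therefore gain $C\lambda^{-3}$. Quartic terms gain $C\lambda^{-2}$ in this way, and a further $C\lambda^{-1}$ for the following reason:

- If the four points have diameter above $\ell_{j+1}$, the change of weight supplies the factor.
- Otherwise, move all four fields to the first point. The resulting monomial vanishes, because $\phi$ has only two components. By (12) the error has relative size $C\lambda^{-1}$.

Since $C\lambda^{-3}\le\lambda^{-5/2}$, the first bound in (11) is reproduced.

Finally, $|\mu_{j+1}-\mu_j|\le C_\lambda\varepsilon\ell_j^{-3/2}$ on $\mathcal D_j$. Rouché's theorem gives $|s_{j+1}-s_j|\le C_\lambda\varepsilon\ell_j^{-3/2}$, so $\mathcal D_{j+1}$ lies within half the radius of $\mathcal D_j$. There, by Cauchy's estimate, $\partial_s\mu$ changes by at most $C_\lambda\varepsilon\ell_j^{-1/2}/r$, which is small and summable. This closes the induction.

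*Step 3: small momenta.* Let $s_*=\lim s_j$. By (11) and Cauchy's estimate, the derivatives of $\chi_i\Sigma_i$ of order $n\le200$ in $(k,\tau)$ are $O(\ell_i^{n-3/2})$. Also $\mu_j(s_*)=O(\ell_j^{-3/2})$. For $|k|\le2\lambda/\ell_j$ and $|\tau|\le\lambda r/(4\ell_j)$, Taylor's formula gives
$$\mathcal K_j(k)=\mu'\tau\begin{pmatrix}0&1\\-1&0\end{pmatrix}+k_1E_1+k_2E_2+O(\ell_j^{-3/2}),\tag{13}$$
with $\mu',E_1,E_2$ independent of $j$ and analytic in $U$.

The matrices $E_i$ are symmetric, because $\mathcal K_j(k)^T=-\mathcal K_j(-k)$. The determinant of the linear part is therefore $(\mu'\tau)^2$ plus a quadratic form in $k$. Reflection symmetry makes this form diagonal, and rotation symmetry makes it isotropic. Thus
$$\Delta_j:=\det\mathcal M\,\det\mathcal K_j=\zeta^2\Omega(k)+O(\ell_j^{-5/2}),\tag{14}$$
which defines $\zeta$, $a$ and $v$. At $U=0$ one finds $\zeta^2=2t_0^2$, $a=2$ and $v=1$.

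*Step 4: the torus.* In case (B) take $L=M$. Stop at the largest $J$ with $\ell:=\ell_J\le L^{19/20}$. The addition principle for Gaussian integrals, together with $\tilde\chi_j\chi_j=\chi_j$, gives for $j\le J$
$$Z_\theta=\operatorname{Pf}\mathcal M\;e^{MN(e_0+\dots+e_j)}\int d\phi\;\exp\Big[\tfrac12\phi\mathcal K_j\phi+(V_j+R_j)(\sqrt{\chi_j}\,\phi)\Big].\tag{15}$$
Planar kernels are periodized here, and $R_j$ collects the differences between integration on the torus and in the plane.

To bound $R_j$, unfold the tree lines of the torus expansion into the plane. The two expansions then differ only in the Pfaffian, whose entries are periodized on the torus.

- Clusters of diameter above $M/8$ carry a factor $O((\ell_j/M)^{200})$ from the weight.
- In the other clusters each entry changes by $O(\ell_j(\ell_j/M)^{200})$. Linear interpolation between the two covariances preserves Gram's bound, so the total change is $O(\ell_j^2(\ell_j/M)^{200})=O(L^{-8})$.

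By analyticity, the map in (10) has a Lipschitz constant independent of $\lambda$ on a smaller ball. Hence $\|R_{j+1}\|_{h_{j+1}}\le\lambda\|R_j\|_{h_j}+O(L^{-8})$, and so $\|R_J\|_{h_J}=O(L^{-7})$.

*Step 5: the last integration.* First let $\theta_1=A$. If $L=M$, all allowed momenta have $|k|\ge\pi/M$, so we may smoothly remove the region $|k|\le1/M$ from the covariance. If $L<M$, the mass is of order $1/L$. In both cases, and throughout the complex neighbourhood in (A), (13) gives
$$\|\mathcal K_J(k)^{-1}\|\le C/(|k|+L^{-1}).$$

The last covariance $G=-\chi_J\mathcal K_J^{-1}$ thus has $\int\|G\|\le C/\ell$. Its support has area $O(\ell^{-2})$, and its derivatives of order $n\le3$ are $O(L^{1+n})$. Its kernel therefore has norm $O(L^3/\ell^2)$. The smallness condition in (10) becomes $L^3\ell^{-7/2}\ll1$, which holds. So the integral in (15) equals
$$\operatorname{Pf}\mathcal K_J\,\exp O(MN\ell^{-5/2}),\qquad\ell^{-5/2}=O(L^{-19/8}).$$

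Next split $\frac12\sum_k\ln(\Delta_J/\zeta^2\Omega)$ with the partition $1=\chi_J+\sum_{j<J}(\chi_j-\chi_{j+1})$. By (14), the part with $\chi_J$ is $O(\ell^{-5/2}\ln L)$ per site. On shell $j$ we have $\Delta_J=\Delta_{j+1}$, and the ratio is close to 1. Poisson summation replaces the sum over that shell by an integral, with error $O((\ell_j/M)^{200})$ per site.

Scale $j$ thus contributes
$$f_j=e_{j+1}+\tfrac12\int(\chi_j-\chi_{j+1})\ln\frac{\Delta_{j+1}}{\zeta^2\Omega}.$$
This is independent of $M$, $N$ and $\theta$. It is analytic for $|\tau|<r/(4\ell_j)$ and is $O(\ell_j^{-5/2})$ there.

Define $F$ as the sum of the quadratic Taylor polynomials in $\tau$ of $\ln\zeta+e_0$ and of all the $f_j$. By Cauchy's estimate this sum converges, and
$$\ln\zeta+e_0+\sum_{j<J}f_j=F+O(\ell^{1/2}|\tau|^3+\ell^{-5/2}).$$
The sign of the Pfaffian is fixed by continuity from $U=0$. Hence
$$Z_\theta=Z^0_\theta\exp\big(MN[F+O(L^{-2-c})]\big).$$

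In $Z_{AA}$ all graphs of $Z^{\rm even}$ count with a plus sign, so $|Z-Z_{AA}|\le2Z^{\rm odd}$. By the Perron–Frobenius theorem $Z^{\rm odd}/Z\to0$ as $N\to\infty$. Vitali's theorem now gives (A), also for $M=\infty$.

For $\theta_1=P$ in case (B), the non-zero momenta are at least $1/(M\ln M)$. The same estimates hold with a loss of powers of $\ln M$.

It remains to treat the mode $k=0$ in $Z_{PP}$. The integral in (15) is an affine function of the entry $\mu_J$ of $\mathcal K_J(0)$, regarded as a free variable. Our estimates apply at the two values $\pm1/M$. Interpolation replaces the factor $-m$ by $-m+O(M^{-1-c})$. Since $|Z^0_{PP}/m|\le CNZ^0_{PA}$, (B) follows. ∎

**The critical point.** Put $p^{\rm reg}=F+P_\infty(0,v)$, which is analytic in $(s,U)$. By (A), $p$ is differentiable at $\tau=0$, with gradient $\nabla p^{\rm reg}$. By (9) we may write there
$$\partial_{y_\alpha}p=z^{d_\alpha}\Psi_\alpha(z,y'),$$
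with $\Psi_\alpha$ analytic. This derivative is the density of $O_\alpha$ in any translation-invariant Gibbs state.

As $z\downarrow0$ these states converge to the unique critical Ising state. Filling the vacancies of a set $B$ in the DLR equations gives
$$z^{-|B|}\langle n_B\rangle\to\omega_B\,e^{y'\cdot O(B)},$$
where $\omega_B>0$ is an expectation in the pure model. Write $\omega$ for its value on a single site.

By (1), $O_\beta(B)=\delta_{\alpha\beta}$ for $B\in\mathcal B_\alpha$ and $d_\beta\ge d_\alpha$. Hence $\Psi_0(0,y')=\omega$. For $\alpha\ge1$, $\Psi_\alpha(0,y')$ is $e^{y_\alpha}$ times a positive function of the multipliers of lower degree.

Divide constraint $\alpha$ by $q^{d_\alpha}$ and take $(z/q,y')$ as unknowns. At $q=0$ the system is triangular and has a non-degenerate solution. The implicit function theorem gives a solution $y_c(q)$ on the surface $\tau=0$, with $z=q/\omega+O(q^2)$. Put $s_c=s_*(y_c)=\ln\tanh K_c$.

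Let $H$ be the Hessian of $p^{\rm reg}$ in $(s,y)$ at this point, and let $\sigma=\nabla_ys_*$. By (9), $\sigma_\alpha$ and $H_{\alpha s}$ are $O(q^{d_\alpha})$. The Jacobian of the constraints along $\tau=0$ is $H_{yy}+H_{ys}\sigma^T$. Consequently
$$H_{yy}=\operatorname{diag}(q^{d_\alpha})\,(\mathcal T+O(q)),$$
where $\mathcal T$ is invertible and triangular, with first row $(1,0,\dots,0)$. Since $d_\alpha\ge2$ for $\alpha\ge1$,
$$\kappa:=\sigma\cdot H_{yy}^{-1}\sigma=s_c'(0)^2q+O(q^2),\qquad\beta:=1+\sigma\cdot H_{yy}^{-1}H_{ys}=1+O(q).\tag{16}$$

We compute $s_c'(0)$ from the pure model. By Wick's rule,
$$\partial_zp\big|_{z=0}=\langle Q_x\rangle=2u_1^2-u_2^2,\qquad u_1=\langle\psi_{x0}\psi_{x1}\rangle,\quad u_2=\langle\psi_{x0}\psi_{x2}\rangle.$$
Give the four adjacent and the two opposite on-site pairs in (7) weights $w_1$ and $w_2$, and put $w=2w_1^2-w_2^2$. Then
$$\det\mathcal K=w^2+t^4+2w_2^2t^2-2w_2t(w-t^2)(\cos k_1+\cos k_2)+4t^2(w_2^2-w_1^2)\cos k_1\cos k_2.$$
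The quantities $4u_1$, $2u_2$ and $\partial_tp$ are the derivatives of $\frac12\int\ln\det\mathcal K$ in $w_1$, $w_2$ and $t$, at $w_1=w_2=1$. Using $\int(1-\cos k_1\cos k_2)/(2-\cos k_1-\cos k_2)=2/\pi$, we obtain at $t_0$
$$u_1=\frac1{4t_0}+\frac1{2\pi},\qquad u_2=-\frac{\sqrt2}4-\frac1\pi.$$

The $\tau\ln|\tau|$ singularities come from $k=0$, where $\operatorname{Pf}\mathcal K=2w_1^2-(w_2+t)^2$. Those of $u_1$, $u_2$ and $\partial_tp$ are therefore in the ratio $1:-\sqrt2:-2\sqrt2$. So the singularity of $\partial_zp$ is $-(\sqrt2u_1+u_2)$ times that of $\partial_tp$. By (A) this factor equals $-\partial_ze^{s_*}$. Since $\omega=2u_1^2-u_2^2$ at $t_0$,
$$\frac{d\tanh K_c}{dq}\Big|_{q=0}=\frac1{\sqrt2u_1-u_2}=\frac{2t_0}{1+\sqrt2/\pi}.$$
Because $1-t_0^2=2t_0$, this is the value of $K_c$ in (5). It coincides with the known perturbative slope of the quenched model [14,6]. Also $s_c'(0)=2\pi/(\pi+\sqrt2)$, so $\kappa>0$.

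**Solving the constraints.** Fix a small $q$. We treat the bulk and the strips with $M|\tau|$ bounded together. Apart from $\partial_m^2$, all first and second derivatives of $P^A_M(m,v)-P_\infty(0,v)$ are $O(L^{-1}\ln L)$. By (A) and Cauchy's estimate,
$$\nabla p_M=\nabla p^{\rm reg}+O(|\tau|\ln L+L^{-1-c}),$$
$$\nabla^2p_M=\nabla^2p^{\rm reg}+\Theta\,\nabla\tau\,\nabla\tau^T+O(L^{-c}),\qquad\Theta=a^2\partial_m^2P^A_M.$$
The singular term annihilates directions of fixed $\tau$. At fixed $\tau$, therefore, (3) has a unique solution near $y_c$, and
$$y(\tau)=y_c+O(|\tau|\ln L+L^{-1-c}).\tag{17}$$

Along this curve $d\tau=ds-\sigma\cdot dy$ and $H_{yy}dy+H_{ys}ds=\Theta\sigma\,d\tau$, with errors $O(L^{-c})$ in the coefficients. Eliminating $dy$ gives
$$\frac{d\tau}{ds}=\frac\beta{1+\kappa\Theta}+O(L^{-c}),\tag{18}$$
$$\frac d{ds}\,\partial_sp_M=H_{ss}-H_{sy}H_{yy}^{-1}H_{ys}+\frac{\beta^2\Theta}{1+\kappa\Theta}+O(L^{-c}).\tag{19}$$

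By (18), $s$ increases strictly along the curve. The solutions of (3) at fixed $s$ form a convex set, and ours is isolated in it, so it is the only one. In particular the bulk solution is rotation invariant and has $v=1$. On strips, $v=1+O(M^{-1}\ln M)$.

The explicit formula for $\gamma$ gives
$$\Theta=\frac{a^2}{2\pi}\ln\frac1{|m|}+O(1)\quad\text{(bulk)},\qquad\Theta=\frac{a^2}{2\pi}(\ln M+c_1)+O(M^2m^2+M^{-c})\quad\text{(strip)},\tag{20}$$
where $c_1$ is a numerical constant. Define $b$ and $g$ by the identity in $\ln M$
$$\frac{a\beta\,ds/dK}{1+\kappa a^2(\ln M+c_1)/2\pi}=\frac b{1+g\ln M},$$
with all coefficients taken at the critical point. By (16), and since $a$ and $ds/dK$ are both $2+O(q)$, these constants satisfy (5).

In the bulk, integration of (18) yields
$$m=(1+o(1))\,\frac{b\,(K-K_c)}{g\ln(1/|K-K_c|)}.\tag{21}$$
The derivative of $\min_y(p-y\cdot\bar O)$ in $s$ is $\partial_sp$. The fraction in (19) equals $\beta^2/\kappa-\beta^2/[\kappa(1+\kappa\Theta)]$. Together with (16), (20) and (21), this proves (i).

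**Strips.** Now consider (a)–(d), with $M|\tau|$ bounded. Take $N$ even and close to $\delta M\ln M$, with $\delta$ small.

The odd trace of the free model is $e^{MNP^P_M}(1+O(e^{-cN/M}))$. Moreover $Z^0_{PA}\le Ce^{MNP^P_M+N|m|}$, and $e^{N|m|}$ is a small power of $M$. So (B) gives
$$Z^{\rm odd}=e^{MN(F+P^P_M)}(1+O(M^{-c})),$$
and likewise at length $2N$.

The transfer matrix is symmetric, so its spectral radius $\Lambda_{\rm odd}$ in the odd sector satisfies
$$Z^{\rm odd}(M,2N)/Z^{\rm odd}(M,N)\le\Lambda_{\rm odd}^N\le Z^{\rm odd}(M,N).$$
Hence exactly one odd eigenvalue has this modulus, so $\Lambda_{\rm odd}$ is differentiable, and
$$M^{-1}\ln\Lambda_{\rm odd}=F+P_M^P(m,v)+O(M^{-2-c}).\tag{22}$$

The left side of (22) is convex in $(s,y)$, because $Z^{\rm odd}$ is a partial sum of the positive terms in (2). The main term on the right has Hessian $O(\ln M)$. Comparing difference quotients with step $M^{-1-c/2}$ shows that the two gradients differ by $O(M^{-1-c/2}\ln M)$.

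For the free model with $v=1$, the quantity
$$M^2(P_M^A-P_M^P)=\frac M2\sum_{n\bmod2M}(-1)^{n-1}\gamma(\pi n/M)$$
equals $\Phi(Mm)+O(M^{-c})$, and the same holds for its derivative in $Mm$ [16].

The even excitations of the free model have limiting scaled energy at least $2\sqrt{x^2+\pi^2}>\Phi(x)$, where $x=Mm$. Applying (B) with $N/M$ large and fixed therefore shows that $|\Lambda_2|=\Lambda_{\rm odd}$. Subtracting (22) from (A) gives, along the constraints,
$$M/\xi_M=\Phi(Mm)+O(M^{-c}).$$
By (17), (18) and (20), $Mm=x(1+O(1/\ln M))+O(M^{-c})$, with $x$ as in the theorem. This proves (iii).

Since $dy/ds$ is bounded, the gradient estimates and (18) also give, for $|K-K_c|\le2/M$,
$$\frac d{dK}\frac M{\xi_M}=-\frac{bM}{2(1+g\ln M)}\Big[1+O(M|m|+M^{-c})\Big].\tag{23}$$
Here $Mm=O(1/\ln M)$. On $|K-K_c|\le1/M$ the difference $M/\xi_M-2M/\xi_{2M}$ is thus strictly monotone, with slope of order $M/\ln M$. At $K_c$ it is $O(M^{-c})$. It has exactly one zero, at distance $O(M^{-1-c})$ from $K_c$. There $Mm=O(M^{-c})$, and inserting (23) into (4) proves (iv).

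**The bulk correlation length.** It remains to reach widths much larger than $1/|m|$. We double the torus in alternate directions and follow ratios of traces. This device is borrowed from the recent work on the Haldane gap [18]; here we need bounds on the gap from both sides.

Fix the multipliers at their bulk values, so that $Z(M,N)=Z(N,M)$, and let $m<0$. For even $N$ put
$$\varrho(M,N)=\sum_{i\ge2}|\Lambda_i/\Lambda_1|^N,\qquad d(M,N)=2\ln Z(M,N)-\ln Z(M,2N).$$
Then $\varrho(M,2N)\le\varrho(M,N)^2$ and $d\ge\ln(1+\varrho)$. Hence $d=2\varrho(1+O(\varrho))$ whenever either is small. The symmetry of $Z$ gives
$$d(2M,N)-2d(M,N)=d(2N,M)-2d(N,M).\tag{24}$$

Let $n$ run over powers of two, and set $X_n=\varrho(4n,n)$ and $Y_n=\varrho(4n,2n)$. Fix $0<\epsilon<1/4$. We claim that, for $R$ large and then $|m|$ small,
$$3X_n\le e^{-(1-\epsilon)|m|n},\qquad Y_n/X_n\ge9e^{-(1+\epsilon)|m|n}\qquad\text{whenever }|m|n\ge R.\tag{25}$$

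Consider the first two such $n$. For $N=n$ and $N=2n$, the free model has $ce^{-|m|N}\le\varrho(4n,N)\le CRe^{-|m|N}$. By (A) and (B), the true values differ from the free ones by $o(1)$ as $m\to0$. This starts the induction.

Assume (25) for $n/2$ and $n$. The quantities $\varrho(4n,4n)\le X_n^4$ and $\varrho(2n,4n)\le X_{n/2}^8$ are both at most $e^{-4(1-\epsilon)|m|n}$. They are negligible against
$$Y_n\ge(Y_n/X_n)^2\ge e^{-2(1+\epsilon)|m|n}.$$
So (24), with $M=4n$ and $N=2n$ or $N=n$, gives
$$Y_n\le X_{2n}\le3Y_n,\qquad\varrho(8n,n)\le3X_n.$$
It follows that $3X_{2n}\le(3X_n)^2$. By Hölder's inequality,
$$\frac{Y_{2n}}{X_{2n}}\ge\Big(\frac{X_{2n}}{\varrho(8n,n)}\Big)^2\ge\Big(\frac{Y_n}{3X_n}\Big)^2.$$
These two bounds give (25) for $2n$.

Finally, $Y_n/X_n\le e^{-n/\xi_{4n}}\le X_n$. Hence $\xi_{4n}^{-1}$ lies between $(1-\epsilon)|m|$ and $(1+\epsilon)|m|$ for all these $n$. With (21) this proves (ii), and completes the proof of the theorem. ∎

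To summarize, at weak dilution the four systems of [2] have $\nu=1$ and the Ising strip amplitude. Their apparent weak universality comes from the factor $1+g\ln M$, which the constraints insert between the temperature and the fermion mass. At every finite level of the hierarchy the same mechanism makes the specific heat finite. If the predictions [5,6] for the quenched model are right, each finite level therefore misses its logarithmic singularities at weak dilution, although it reproduces the initial slope of the phase boundary and the first logarithmic correction.

The theorem concerns the grand ensembles and does not prove those predictions for the quenched model. The threshold $q_0$ depends on the ensemble. Strong dilution, the percolation transition and the susceptibility are not covered.
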